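\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}_{\lambda,\mu}^{\ \nu}}
\newcommand{\fus}{\varphi_{\lambda,\mu}^{\ \nu}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}

\title{Affine su(2) fusion rules from a torsion Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Runkel and Suszek showed that the level-$k$ fusion rules of affine
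$\mathfrak{su}(2)$ decide the existence of a 2-isomorphism between two
trivialisations of a gerbe over a submanifold of $\SU\times\SU$. We give a
short proof that needs no explicit model of the gerbe or of its multiplicative
structure. The obstruction is a Chern class in $H^2(\SO,\Z)\cong\Z_2$. Each of
three conjugacy classes contributes its weight modulo 2. The multiplicative
structure contributes nothing, because the submanifold can be contracted to a
point inside a region where all the gerbes involved are trivialised.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a positive integer $k$, and label the integrable highest-weight
representations of $\widehat{\mathfrak{su}}(2)_k$ by $P^k_+=\{0,1,\dots,k\}$.
Let $V$ be the set of triples $(\lambda,\mu,\nu)$ of labels for which $[\nu]$
occurs in the fusion product $[\lambda]*[\mu]$. A triple belongs to $V$ exactly
when it satisfies the two conditions
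\begin{gather}
|\lambda-\mu|\le\nu\le\min(\lambda+\mu,\,2k-\lambda-\mu),\label{eq:ineq}\\
\lambda+\mu-\nu\in2\Z.\label{eq:even}
\end{gather}

Runkel and Suszek \cite{RS2} found a geometric description of $V$, motivated by
junctions of defect lines in the Wess--Zumino--Witten model \cite{RS1}. To state
it, write $\theta_L=g^{-1}dg$ and $\theta_R=dg\,g^{-1}$ for the Maurer--Cartan
forms on $\SU$, and let $\cG$ be the bundle gerbe with connection over $\SU$ of
curvature
\[
H=\tfrac{k}{12\pi}\,\tr(\theta_L\wedge\theta_L\wedge\theta_L).
\]
We write $\star$ for the product of gerbes and $\cI(B)$ for the trivial gerbe
with curving $B$. A \emph{trivialisation} is a 1-isomorphism to some $\cI(B)$.

For $\lambda\in P^k_+$, let $\cC_\lambda$ be the conjugacy class of
$t_\lambda=\mathrm{diag}(e^{\pi i\lambda/k},e^{-\pi i\lambda/k})$. It carries an
invariant 2-form $\omega_\lambda$ whose pullback along $h\mapsto hgh^{-1}$, for
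any $g\in\cC_\lambda$, is
\begin{equation}\label{eq:Q}
Q_g=\tfrac{k}{4\pi}\,\tr(\theta_L\wedge\Ad_g\theta_L).
\end{equation}
Let $p_1,p_2,m:\SU\times\SU\to\SU$ be the two projections and the
multiplication, and put
$\rho=\frac{k}{4\pi}\tr(p_1^*\theta_L\wedge p_2^*\theta_R)$. There exist
1-isomorphisms
\[
\Phi_\lambda:\cG|_{\cC_\lambda}\to\cI(\omega_\lambda),\qquad
\cM:p_1^*\cG\star p_2^*\cG\to m^*\cG\star\cI(\rho),
\]
see \cite{GR,Me} for the first and \cite{Ca,Wa2} for the second. We fix
arbitrary choices of them. Over the submanifold
\[
\T=\{\,(g_1,g_2)\in\cC_\lambda\times\cC_\mu\mid g_1g_2\in\cC_\nu\,\}
\]
they produce two trivialisations of $p_1^*\cG\star p_2^*\cG$, namely
\begin{equation}\label{eq:two}
\Psi=p_1^*\Phi_\lambda\star p_2^*\Phi_\mu,\qquad
\Psi'=(m^*\Phi_\nu\star\id_{\cI(\rho)})\circ\cM.
\end{equation}
A \emph{fusion 2-isomorphism} is a 2-isomorphism $\fus:\Psi\Rightarrow\Psi'$.
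As in \cite[Sect.\,5]{RS2}, its existence is only considered when $\T$ is
non-empty, and we set
\[
V_\cG=\{\,(\lambda,\mu,\nu)\in(P^k_+)^3\mid
\T\ne\emptyset\text{ and }\fus\text{ exists}\,\}.
\]

\begin{Thm}[\cite{RS2}]\label{thm:main}
$V=V_\cG$.
\end{Thm}

The proof in \cite{RS2} works with explicit equivariant models of $\cG$ and
$\Phi_\lambda$. It constructs all candidates for the restriction of $\cM$ to
$\T$, and selects the right one by moving $(\lambda,\mu,\nu)$ to the boundary of
the polytope \eqref{eq:ineq}. Its authors ask for a more conceptual argument. We
know of no other proof. The later work \cite{Su} studies general groups, for
which it proposes a link with the fusion rules as a conjecture.

Our argument runs as follows. The two trivialisations differ by a flat line
bundle over $\T$. In the only non-trivial case $\T\cong\SO$, and a flat line
bundle over $\SO$ is determined by its Chern class. We may therefore forget
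connections and argue by homotopy. Comparison with a single trivialisation of
$\cG$ over $\SU\setminus\{-e\}$ splits the bundle into four factors. Three come
from the conjugacy classes and have degrees $\pm\lambda,\pm\mu,\pm\nu$. The
fourth comes from $\cM$. It extends to a connected invariant open set containing
$(e,e)$, in which the orbit $\T$ is null-homotopic, so it is topologically
trivial over $\T$. Thus $\cM$ never has to be computed.

Several ingredients are not new. The location of the obstruction in
$H^1(\SO,\mathrm{U}(1))$, and the idea of fixing it by continuity, are from
\cite{RS2}. Lemma \ref{lem:deg} is the usual quantisation condition for
conjugacy classes \cite{GR,Me}. Lemmas \ref{lem:T} and \ref{lem:forms} are in
\cite{RS2}; the inequalities in the former go back to \cite[Prop.\,3.1]{JW}, and
the latter is an instance of quasi-Hamiltonian reduction \cite{AMM}. We prove
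all three directly. The rule \eqref{eq:even} also arises in the Bohr--Sommerfeld
quantisation of \cite{JW}. What we add is the splitting into four factors and
its evaluation by the parity of Lemma \ref{lem:parity}.

Section \ref{sec:line} collects the general facts about gerbes and line bundles
that we use. Sections \ref{sec:conj} and \ref{sec:T} treat the conjugacy classes
and the submanifolds $\T$, and Section \ref{sec:fus} proves the theorem.

\section{Line bundles from trivialisations}\label{sec:line}

Line bundles are Hermitian and carry a unitary connection. Their curvature is a
real 2-form with periods in $2\pi\Z$.

\subsection*{Comparing two trivialisations}

We need two standard facts about gerbes with connection.

\begin{Prop}\label{prop:gerbes}
{\rm(i) \cite{Mu}} A gerbe of curvature $H$ over a contractible manifold has a
trivialisation, and its curving $B$ satisfies $dB=H$.

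{\rm(ii) \cite[Sect.\,3]{Wa1}} The groupoid of 1-isomorphisms
$\cI(B')\to\cI(B)$ is equivalent to the groupoid of line bundles of curvature
$B-B'$. The equivalence commutes with pullback, and it takes both composition
and $\star$ to the tensor product.
\end{Prop}

Given trivialisations $\Phi:\cK\to\cI(B)$ and $\Phi':\cK\to\cI(B')$ of a gerbe
$\cK$, let $\Phi/\Phi'$ be the line bundle corresponding to
$\Phi\circ\Phi'^{-1}$. By (ii), it has curvature $B-B'$, it commutes with
pullback, and
\begin{equation}\label{eq:rules}
\begin{gathered}
\Phi/\Phi''\cong(\Phi/\Phi')\otimes(\Phi'/\Phi''),\qquad
(\Phi\circ\mathcal A)/(\Phi'\circ\mathcal A)\cong\Phi/\Phi',\\
(\Phi_1\star\Phi_2)/(\Phi_1'\star\Phi_2')\cong
(\Phi_1/\Phi_1')\otimes(\Phi_2/\Phi_2'),
\end{gathered}
\end{equation}
where $\mathcal A$ is any 1-isomorphism with target $\cK$. If $B=B'$, then
$\Phi/\Phi'$ is flat, and 2-isomorphisms $\Phi\Rightarrow\Phi'$ correspond
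bijectively to its parallel unit sections.

\subsection*{The parity of a line bundle}

Let $X$ be a connected manifold with an $\SO$-action, and let $o_x:\SO\to X$ be
the orbit map of a point $x$. We define the \emph{parity} of a line bundle $L$
over $X$ as
\[
w(L)=o_x^*\,c_1(L)\in H^2(\SO,\Z)\cong\Z_2.
\]
The bundle $L$ is not required to be equivariant.

\begin{Lem}\label{lem:parity}
\leavevmode
\begin{enumerate}
\item[\rm(i)] The parity does not depend on $x$. It is additive under tensor
products and unchanged by pullback along equivariant maps.
\item[\rm(ii)] If the action has a fixed point, then $w(L)=0$.
\item[\rm(iii)] If $X=S^2$ with the rotation action, then
$w(L)=\deg L \bmod 2$.
\item[\rm(iv)] If the action is simply transitive and $L$ is flat, then $L$ has
a parallel unit section if and only if $w(L)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) A path from $x$ to $y$ gives a homotopy from $o_x$ to $o_y$. The rest
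follows from additivity of $c_1$ and from $f\circ o_x=o_{f(x)}$ for equivariant
$f$.

(ii) The orbit map of a fixed point is constant.

(iii) The map $o_x$ is the unit tangent bundle of $S^2$, which has Euler number
2. By the Gysin sequence, the kernel of $o_x^*$ on $H^2(S^2,\Z)=\Z$ is $2\Z$.

(iv) Here $o_x$ is a diffeomorphism, so $w(L)=0$ if and only if $L$ has a unit
section. The connection 1-form of such a section is closed, hence exact because
$H^1(\SO,\mathbb R)=0$. Multiplying the section by a suitable phase function
then makes it parallel.
\end{proof}

\section{Line bundles over conjugacy classes}\label{sec:conj}

We use the Pauli matrices $\sigma_a$ and polar coordinates
\begin{equation}\label{eq:polar}
g=\cos\alpha+i\sin\alpha\;n\cdot\sigma,\qquad\alpha\in[0,\pi],\quad n\in S^2.
\end{equation}
Conjugation is an action of $\SO=\SU/\{\pm e\}$, which fixes $\alpha$ and
rotates $n$. The class $\cC_\lambda$ is the level set $\alpha=\pi\lambda/k$. It
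is a point for $\lambda\in\{0,k\}$ and a 2-sphere otherwise.

The open set $\cO=\SU\setminus\{-e\}$ is contractible, so we may fix a
trivialisation $\tau:\cG|_\cO\to\cI(B)$. For $0<\lambda<k$, define the line
bundle
\[
E_\lambda=\Phi_\lambda/(\tau|_{\cC_\lambda})\quad\text{over }\cC_\lambda.
\]

\begin{Lem}\label{lem:deg}
$E_\lambda$ has degree $\pm\lambda$. In particular,
$w(E_\lambda)=\lambda\bmod2$.
\end{Lem}

\begin{proof}
Write $\theta_L=i\sum_a\theta^a\sigma_a$, and let $\Omega$ be the area form of
the unit sphere $S^2$. Since $\tr(\sigma_a\sigma_b\sigma_c)=2i\epsilon_{abc}$,
the form $H=\frac k\pi\,\theta^1\wedge\theta^2\wedge\theta^3$ is $\frac k\pi$
times the round volume form of $S^3$, that is,
\[
H=\tfrac k\pi\sin^2\!\alpha\;d\alpha\wedge\Omega.
\]
Now put $\alpha=\pi\lambda/k$. The map $\Ad_{t_\lambda}$ fixes $\sigma_3$ and
sends $\sigma_1,\sigma_2$ to $\cos2\alpha\,\sigma_1-\sin2\alpha\,\sigma_2$ and
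$\sin2\alpha\,\sigma_1+\cos2\alpha\,\sigma_2$. Hence
$Q_{t_\lambda}=-\frac k\pi\sin2\alpha\;\theta^1\wedge\theta^2$. For
$n\cdot\sigma=h\sigma_3h^{-1}$ we have
$dn\cdot\sigma=2\theta^1\sigma_2-2\theta^2\sigma_1$ at $h=e$, so $\Omega$ pulls
back to $4\,\theta^1\wedge\theta^2$. Therefore
\[
\omega_\lambda=-\tfrac k{4\pi}\sin2\alpha\;\Omega.
\]
Let $D\subset\cO$ be the ball bounded by $\cC_\lambda$. By Stokes' theorem, the
curvature of $E_\lambda$ integrates to
\[
\int_{\cC_\lambda}(\omega_\lambda-B)=\int_{\cC_\lambda}\omega_\lambda-\int_DH
=-k\sin2\alpha-k(2\alpha-\sin2\alpha)=-2\pi\lambda.
\]
The last claim is Lemma \ref{lem:parity}(iii).
\end{proof}

\section{The submanifolds $\T$}\label{sec:T}

Let $\SO$ act on $\SU\times\SU$ by simultaneous conjugation. The maps $p_1$,
$p_2$ and $m$ are then equivariant.

\begin{Lem}\label{lem:T}
$\T$ is non-empty if and only if \eqref{eq:ineq} holds. It is then a single
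orbit, and one of the following is true:
\begin{enumerate}
\item[\rm(a)] $\T$ is a point or a 2-sphere, and $\lambda+\mu-\nu$ is even;
\item[\rm(b)] the action on $\T$ is simply transitive, and
$0<\lambda,\mu,\nu<k$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $(\alpha,\beta,\gamma)=\frac\pi k(\lambda,\mu,\nu)$, and let $n_1,n_2$ be
the axes of $g_1\in\cC_\lambda$ and $g_2\in\cC_\mu$ as in \eqref{eq:polar}.
Taking traces, we see that $g_1g_2\in\cC_\nu$ if and only if
\begin{equation}\label{eq:cos}
\cos\gamma=\cos\alpha\cos\beta-\sin\alpha\sin\beta\;n_1\cdot n_2.
\end{equation}
This has a solution exactly when
$\cos(\alpha+\beta)\le\cos\gamma\le\cos(\alpha-\beta)$, which is
\eqref{eq:ineq}.

If both inequalities are strict, then $\alpha,\beta,\gamma\in(0,\pi)$, and
\eqref{eq:cos} prescribes a value of $n_1\cdot n_2$ in $(-1,1)$. Rotations act
simply transitively on such pairs, so (b) holds.

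Otherwise $\cos\gamma=\cos(\alpha\pm\beta)$ for one choice of sign. Then
$\pm\nu\equiv\lambda\pm\mu\pmod{2k}$ for some signs, and $\lambda+\mu-\nu$ is
even. If $\sin\alpha\sin\beta=0$, then $\T=\cC_\lambda\times\cC_\mu$ and at
least one factor is a point. If not, $\T$ is the sphere $n_2=n_1$ or the sphere
$n_2=-n_1$. So (a) holds.
\end{proof}

The next lemma says that $\Psi$ and $\Psi'$ have the same target.

\begin{Lem}\label{lem:forms}
$p_1^*\omega_\lambda+p_2^*\omega_\mu=m^*\omega_\nu+\rho$ on $\T$.
\end{Lem}

\begin{proof}
Fix $(g_1,g_2)\in\T$. It suffices to check the identity after pullback along the
surjective submersion $\SU\to\T$, $h\mapsto(hg_1h^{-1},hg_2h^{-1})$. The forms
$p_1^*\theta_L$ and $p_2^*\theta_R$ pull back to
$\Ad_h(\Ad_{g_1}^{-1}-1)\theta_L$ and $\Ad_h(1-\Ad_{g_2})\theta_L$. By
invariance of the trace and $\tr(\theta_L\wedge\theta_L)=0$, the pullback of
$\rho$ is
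\[
\tfrac k{4\pi}\,\tr\bigl(\theta_L\wedge(\Ad_{g_1}-1)(1-\Ad_{g_2})\theta_L\bigr)
=Q_{g_1}+Q_{g_2}-Q_{g_1g_2}.
\]
In view of \eqref{eq:Q}, this is the claim.
\end{proof}

\section{Existence of the fusion 2-isomorphism}\label{sec:fus}

\begin{Lem}\label{lem:exists}
Suppose that $\T\ne\emptyset$. Then $\fus$ exists if and only if
$\lambda+\mu-\nu$ is even, and any two choices differ by a constant phase.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:forms}, the line bundle $F=\Psi/\Psi'$ over $\T$ is flat, and
fusion 2-isomorphisms correspond to its parallel unit sections. As $\T$ is
connected, such a section is unique up to a constant phase.

In case (a) of Lemma \ref{lem:T}, the manifold $\T$ is simply connected, so a
section exists, and $\lambda+\mu-\nu$ is even. The claim therefore holds in this
case.

In case (b), the orbit $\T$ lies in the invariant open set
\[
W=\{\,(g_1,g_2)\mid g_1,\ g_2,\ g_1g_2\in\cO\,\}.
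\]
This set contains the fixed point $(e,e)$, and it is connected. Indeed, given
$(g_1,g_2)\in W$, first move $g_2$ to $e$ inside the connected set
$\SU\setminus\{-e,-g_1^{-1}\}$, and then move $g_1$ to $e$ inside $\cO$.

Replacing each of $\Phi_\lambda,\Phi_\mu,\Phi_\nu$ in \eqref{eq:two} by $\tau$
gives two trivialisations of $p_1^*\cG\star p_2^*\cG$ defined on all of $W$,
\[
\Psi_0=p_1^*\tau\star p_2^*\tau,\qquad
\Psi_0'=(m^*\tau\star\id_{\cI(\rho)})\circ\cM.
\]
The line bundle $N=\Psi_0/\Psi_0'$ over $W$ has $w(N)=0$ by Lemma
\ref{lem:parity}(ii). Over $\T$, the rules \eqref{eq:rules} give
\[
F\cong(\Psi/\Psi_0)\otimes(\Psi_0/\Psi_0')\otimes(\Psi_0'/\Psi')
\cong p_1^*E_\lambda\otimes p_2^*E_\mu\otimes N|_{\T}\otimes m^*E_\nu^{-1}.
\]
All four factors are pulled back along equivariant maps. Lemmas
\ref{lem:parity}(i) and \ref{lem:deg} thus yield
\[
w(F)=w(E_\lambda)+w(E_\mu)+w(N)-w(E_\nu)=\lambda+\mu-\nu\bmod2,
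\]
and Lemma \ref{lem:parity}(iv) completes the proof.
\end{proof}

By Lemmas \ref{lem:T} and \ref{lem:exists}, a triple lies in $V_\cG$ precisely
when it satisfies \eqref{eq:ineq} and \eqref{eq:even}. This establishes

\medskip\noindent
{\bf Theorem \ref{thm:main}.} $V=V_\cG$.\qed

\end{document}
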